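\documentclass[aps,pre,twocolumn,amsmath,amsfonts,amssymb]{revtex4-1}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\stmt}[2]{\par\medskip\noindent\textbf{#1.} \textit{#2}\par\medskip}
\newcommand{\pf}{\noindent\textit{Proof.} }
\newcommand{\epf}{\hfill$\Box$\par\medskip}

\begin{document}

\title{A microcanonical entropy with optimal, exponentially small finite-size effects}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Franzosi [arXiv:1811.12762] has argued that the surface entropy removes the size dependence of the caloric equation of a small isolated system. We prove that for the Fermi-Pasta-Ulam chain of $n$ particles a dependence of order $1/n$ survives, and we determine how small it can be made. Two postulates single out one caloric equation, which is computable from the distribution of the kinetic energy on a single energy surface. Its finite-size error is exponentially small for every potential with bounded specific heat, in any dimension, and also at critical points. For anharmonic chains the error is $e^{-E/T+o(n)}$, and for the Fermi-Pasta-Ulam chain with $n=12$ it is below $0.1\%$ at all energies. The same accuracy holds for disordered convex chains and weakly coupled lattices. No entropy that depends only on the accessible part of the phase space can be exactly size independent, or can improve on the exponent $E/T$ for chains.
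\end{abstract}

\maketitle

\section{Introduction}

The temperature of an isolated system has to be computed from its Hamiltonian and its energy, and the rule for doing so is fixed by the choice of the entropy. The usual choices agree for macroscopic systems and disagree for small ones. Franzosi has proposed the surface entropy as a remedy \cite{F1,F2}. In Ref.~\cite{F2} it is derived from the postulate of equal a-priori probability, and simulations of the Fermi-Pasta-Ulam (FPU) chain show no appreciable size dependence of its caloric curve.

In Sec.~\ref{example} we prove that this dependence is still of order $1/n$. Section~\ref{derivation} contains the main result: a new entropy, a uniqueness theorem for it, and upper and lower bounds which show that its finite-size error is optimal within a factor of two. In Sec.~\ref{consequences} we evaluate this error and find it exponentially small.

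Let $H=K(p)+V(q)$, where $K$ is a positive definite quadratic form in $N$ momenta and $V$ takes values in $[0,\infty]$, with essential infimum $0$. We set the Boltzmann and Planck constants equal to one. Let $\Omega(E)$ be the volume of the accessible region $M_E=\{H<E\}$, let $\omega=\Omega'$, and let $\sigma(E)$ be the Euclidean area of $\Sigma_E=\{H=E\}$. Up to constants, the Gibbs, Boltzmann and surface entropies are
\begin{equation}
S_G=\ln\Omega,\qquad S_B=\ln\omega,\qquad S_s=\ln\sigma .
\end{equation}
We assume that $Z_V(\beta)=\int e^{-\beta V}dq$ is finite for $\beta>0$. We write $\av{\cdot}_\tau$ for the canonical average at temperature $\tau$, and $\av{\cdot}_{\mu c}$ for the microcanonical one.

A macroscopic assembly of copies of the system, with energy $E$ per copy, has the temperature $T=1/\beta$ that solves \cite{Khinchin}
\begin{equation}
U(T):=NT/2+\av{V}_T=E .
\label{bulk}
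\end{equation}
We call $T$ the \textit{bulk temperature}. A caloric curve that does not depend on the number of copies, and is correct when this number is large, must be given by \eqref{bulk}. The deviation from $T$ is therefore the finite-size error of an entropy.

The choice between $S_G$ and $S_B$ has been much debated \cite{HHD,BFS}. Their errors are in general of order $1/N$ \cite{Khinchin,LPV}, and explicit formulas are given in Ref.~\cite{ZFW}. A suitable change of the metric turns $S_s$ into $S_B$ \cite{DiCairano}. The canonical entropy of Swendsen and co-workers \cite{Swendsen,Matty} adopts \eqref{bulk} as a definition and so has no error. However, it depends on states of arbitrarily high energy, which the isolated system cannot visit. The question is how closely $T$ can be approached without them.

Our construction uses two known ideas, the exact elimination of the momenta \cite{Pearson} and histogram reweighting \cite{FS}. The latter has been applied to constant-energy simulations in Ref.~\cite{SZJ}. The lower bound uses Le Cam's comparison of two indistinguishable models \cite{LeCam}. To our knowledge the uniqueness theorem, the sharp exponents and the use of convolution roots to reach them are new.

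\section{A paradigmatic example}\label{example}

We consider the FPU $\beta$-model
\begin{equation}
H=\sum_{j=1}^n h_j,\quad h_j=\frac{p_j^2}{2}+u(r_j),\quad u(r)=\frac{r^2}{2}+\frac{\mu r^4}{4},
\label{fpu}
\end{equation}
with $r_j=q_j-q_{j-1}$. In the open chain $q_0=0$. In the ring, which is the case simulated in Ref.~\cite{F2}, $q_0=q_n$ and we fix $\sum q_j=\sum p_j=0$.

Let $\zeta(T)=\int e^{-h/T}dp\,dr$, and let $T_\infty(\epsilon)=1/\beta_\infty(\epsilon)$ solve $\av{h}_T=\epsilon$. The entropy per particle in the thermodynamic limit is $s(\epsilon)=\beta_\infty\epsilon+\ln\zeta$. For the open chain, $T_\infty(E/n)$ is the bulk temperature at every $n$.

For the harmonic open chain $\sigma\propto E^{n-1/2}$, so the surface temperature has the relative error $1/(2n-1)$. In Ref.~\cite{F1} such a term is absorbed in the count of the degrees of freedom. This is no longer possible when $\mu>0$. Let $\beta_s=dS_s/dE$.

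\stmt{Proposition 1}{Let $\mu>0$, let $a$ be any real number, and let $I\subset(0,\infty)$ be a compact interval of positive length. For the open chain and for the ring,
\[
\liminf_{n\to\infty}\; n\max_{\epsilon\in I}\Big|\beta_s(n\epsilon)-\beta_\infty\Big(\frac{n\epsilon}{n-a}\Big)\Big|>0 .
\]}

\pf Under the canonical law of the open chain at $T=T_\infty(\epsilon)$, the vectors $(h_j,r_j,p_j)$ are independent. They have mean $(\epsilon,0,0)$ and covariance $\mathrm{diag}(\chi,\av{r^2}_T,T)$, where $\chi=\mathrm{Var}_T\,h$. Their characteristic function is a product of two Fourier transforms of smooth, rapidly decreasing densities on plane curves with nonzero curvature. By van der Corput's lemma \cite{Stein} it decays at least as an inverse square root, so a power of it is integrable. Hence the density of the normalized sum converges uniformly to a Gaussian (Ref.~\cite{BR}, Theorem 19.1).

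The microcanonical law is obtained by conditioning on $\sum h_j=n\epsilon$, and for the ring also on $\sum r_j=\sum p_j=0$. Therefore
\begin{equation}
\omega(n\epsilon)=C_n\,e^{ns(\epsilon)}(\chi\gamma)^{-1/2}\,[1+o(1)] .
\end{equation}
Here $C_n$ denotes constants independent of $\epsilon$, while $\gamma=1$ for the open chain and $\gamma=T\av{r^2}_T$ for the ring.

By the same theorem, the microcanonical law of any fixed number of sites has a density, relative to the canonical one, that is bounded in $n$ and tends to $1$. Apart from one boundary term, $\|\nabla H\|^2$ is the sum over $j$ of $p_j^2+[u'(r_j)-u'(r_{j+1})]^2$. Since the sites are exchangeable, the first two moments of $\|\nabla H\|^2/n$ tend to $D$ and $D^2$, where $D=T+2\av{u'^2}_T$. Thus $\sigma/\omega=\av{\|\nabla H\|}_{\mu c}=\sqrt{nD}\,[1+o(1)]$, and
\begin{align}
&S_s(n\epsilon)-(n-a)\,s\Big(\frac{n\epsilon}{n-a}\Big)=C_n+F(T)+o(1),
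\label{expansion}\\
&F(T)=\frac12\ln\frac{D}{\chi\gamma}+a\ln\zeta .\nonumber
\end{align}

As $T\to0$ we have $D,\zeta,\av{r^2}_T\asymp T$ and $\chi\asymp T^2$. As $T\to\infty$ we have $D\asymp T^{3/2}$, $\zeta\asymp T^{3/4}$, $\av{r^2}_T\asymp T^{1/2}$ and $\chi\asymp T^2$. For the open chain, $F$ is thus bounded at low temperature only if $a=1/2$, and at high temperature only if $a=1/3$. For the ring the two values are $3/2$ and $4/3$.

So $F$ is not constant and, being analytic, it takes different values at two points of $I$. By \eqref{expansion}, the integral of $n[\beta_s-\beta_\infty]$ between these points has a nonzero limit.\epf

The proof applies to $S_B$ and $S_G$ for the open chain, with $D$ replaced by $1$ and by $T^2$. For $S_B$ the two required values of $a$ are $1$ and $4/3$. For $S_G$ one needs $a=0$, and then $F$ has different limits at $T=0$ and $T=\infty$. \textit{All three entropies have finite-size effects of order $1/n$.}

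\section{Derivation of the entropy}\label{derivation}

Let $\mathcal C_k$ be the class of systems whose potential, in suitable coordinates, is a sum over $k$ identical units,
\begin{equation}
V=v(q^{(1)})+\dots+v(q^{(k)}) .
\end{equation}
\textit{Every system belongs to $\mathcal C_1$.} An open chain belongs to $\mathcal C_n$, with the bonds as units. For a temperature defined on $\mathcal C_k$ we make two postulates.

\smallskip
(A) \textit{Accessibility.} The temperature depends only on $E$ and on the restriction of $H$ to $M_E$.

(B) \textit{Size independence.} If $v<E$ wherever $v$ is finite, so that no configuration of a unit is out of reach, the temperature equals the bulk temperature.
\smallskip

The three entropies above satisfy (A), since their derivatives can be taken from below. Postulate (B) is the size independence sought in Ref.~\cite{F2}, restricted to the case where nothing is hidden from the system. We shall see that without a restriction it contradicts (A). Equal a-priori probability enters through the Liouville measure, and no metric is needed.

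Let $\Gamma(t)$ be the volume of $\{V<t\}$. A \textit{$k$-th root} of $\Gamma$ is a real, left-continuous function $W$ of at most exponential growth such that, for large $\beta$,
\begin{equation}
z(\beta):=Z_V(\beta)^{1/k}=\beta\int_0^\infty e^{-\beta t}\,W(t)\,dt .
\label{root}
\end{equation}
For a system in $\mathcal C_k$, $W(t)$ is the volume of $\{v<t\}$. The key property is that a root can be found without looking above $E$.

\stmt{Lemma 1}{The values of $\Gamma$ on $(0,E]$ determine those of $W$ on $(0,E]$.}

\pf Suppose that $\Gamma=\tilde\Gamma$ on $(0,E]$. Then $z^k-\tilde z^k=O(e^{-\beta E})$ as $\beta\to\infty$. Since $\Gamma(t)>0$ for all $t>0$, we have $z\ge e^{-o(\beta)}$. Dividing by $\sum_j z^j\tilde z^{k-1-j}\ge z^{k-1}$ gives $z-\tilde z=O(e^{-\beta E'})$ for every $E'<E$. A function whose Laplace transform is $O(e^{-\beta E'})$ along the real axis vanishes almost everywhere on $(0,E')$, by the theorem on bounded moments \cite{Mik}. Left continuity completes the proof.\epf

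We now put
\begin{equation}
z_E(b)=b\int_0^\infty e^{-bt}\,W\big(\min(t,E)\big)\,dt
\label{zE}
\end{equation}
and define the temperature $T_k=1/b$ and the entropy $S_k$ by
\begin{equation}
E=\frac{N}{2b}-k\,\frac{z_E'(b)}{z_E(b)},\qquad
S_k(E)=\int^E\frac{dE'}{T_k(E')} .
\label{def}
\end{equation}

These are microcanonical quantities. On $\Sigma_E$ the configurations have density proportional to $(E-V)^{N/2-1}$ \cite{Pearson}. The distribution of $K$ at the single energy $E$ therefore gives $\Gamma$ on $(0,E]$ up to a factor, which cancels in \eqref{def}. By Lemma 1 it gives $T_k$, and the units never have to be identified. For $k=1$ the caloric equation reads
\begin{equation}
\frac{NT_1}{2}=\frac{\av{K^{2-N/2}e^{K/T_1}}_{\mu c}}{\av{K^{1-N/2}e^{K/T_1}}_{\mu c}} .
\end{equation}

\stmt{Theorem 1}{On $\mathcal C_k$, Eq.~\eqref{def} has a unique solution $T_k$. It is the only temperature that satisfies (A) and (B).}

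\pf Here $z_E(b)=\int_{v<E}e^{-bv}$, so \eqref{def} is $U_E(T_k)=E$, where
\begin{equation}
U_E(\tau)=N\tau/2+k\av{v\,|\,v<E}_\tau .
\end{equation}
The derivative of the conditional mean is a variance divided by $\tau^2$. Hence $U_E$ increases from $0$ to $\infty$ with slope at least $N/2$, and $T_k$ exists and is unique. Lemma 1 gives (A). Under the hypothesis of (B) we have $U_E=U$, which gives (B).

Conversely, let $H^E$ be obtained from $H$ by setting $v=\infty$ wherever $v\ge E$. The two systems have the same region $M_E$ and coincide on it, so (A) gives them the same temperature. By (B) this is the bulk temperature of $H^E$. The canonical energy of $H^E$ is $U_E$, so this temperature is $T_k$.\epf

\stmt{Theorem 2}{Let $H\in\mathcal C_k$ have bulk temperature $T=1/\beta$ at energy $E$. Let $P$ be the canonical probability of $v\ge E$ at temperature $T$, and let $C$ be the maximum of $U'$ on $[T,T_k]$. For $0<\theta<\beta$,
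\begin{align}
\frac{kNP}{2C}\le\frac{T_k-T}{T}&\le\frac{2k}{N}\av{\beta v\,\mathbf 1_{v\ge E}}_T
\label{two}\\
&\le\frac{2k}{N}\Big(\beta E+\frac\beta\theta\Big)e^{-\theta E}\,\frac{z(\beta-\theta)}{z(\beta)} .
\label{chernoff}
\end{align}
Any temperature that satisfies (A) has an error of at least $(T_k-T)/2$ for $H$ or for $H^E$. The errors of $T_k$ for these two systems are $T_k-T$ and $0$.}

\pf If $P=0$ then $T_k=T$ and the claims are trivial. Otherwise let $P_\tau$ be the probability of $v\ge E$ at temperature $\tau$. It increases with $\tau$, and
\[
U(\tau)-U_E(\tau)=kP_\tau\big[\av{v|v\ge E}_\tau-\av{v|v<E}_\tau\big]\ge0 .
\]
Thus $T_k\ge T$. Since $U_E(T_k)=E=U(T)$,
\[
\tfrac N2(T_k-T)\le U(T)-U_E(T)\le k\av{v\,\mathbf 1_{v\ge E}}_T ,
\]
which is the upper bound in \eqref{two}. Inequality \eqref{chernoff} follows from $v\,\mathbf 1_{v\ge E}\le(E+1/\theta)e^{\theta(v-E)}$.

For the lower bound we use $k\av{v|v<E}_{T_k}=E-NT_k/2$ and $E\ge NT/2$. They give
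\begin{align*}
C(T_k-T)&\ge U(T_k)-U_E(T_k)\\
&\ge P\,[(k-1)E+NT_k/2]\ge kNTP/2 .
\end{align*}
Finally, (A) assigns one value to $H$ and $H^E$, whose bulk temperatures are $T$ and $T_k$. That value is at distance at least $(T_k-T)/2$ from one of them.\epf

\textit{Exact size independence is therefore impossible for an entropy of the accessible region, and $S_k$ attains the best possible accuracy within a factor of two.} The hard wall in $H^E$ is not essential. One can add to $v$ a smooth, increasingly steep function of $v$ that vanishes for $v\le E$. If $\{v=E\}$ has measure zero, the bulk temperature of this system tends to $T_k$ by dominated convergence.

\section{Consequences of the new entropy}\label{consequences}

We begin with $S_1$, which needs no information on the structure of the system.

\stmt{Corollary 1}{Suppose that $\mathrm{Var}_\tau V\le cN\tau^2$ for $\tau\ge T$, and let $I(c)=\frac12-c\ln(1+\frac1{2c})>0$. Then
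\begin{equation}
0\le\frac{T_1-T}{T}\le\frac2N(\beta E+1+2c)\,e^{-NI(c)} .
\end{equation}
For every convex potential on $\mathbb R^N$ the error is at most $(3+6/N)e^{-NI(1)}$. No temperature satisfying (A) has an exponent larger than $I(1)=\frac12-\ln\frac32$ for all convex potentials.}

\pf The second derivative of $\ln Z_V(b)$ is at most $cN/b^2$ for $b\le\beta$. Integrating twice,
\[
\ln\frac{Z_V(\beta-\theta)}{Z_V(\beta)}\le\theta\av{V}_T-cN\Big[\frac\theta\beta+\ln\Big(1-\frac\theta\beta\Big)\Big].
\]
We insert this in \eqref{chernoff}, with $E-\av V_T=NT/2$ and $\theta=\beta/(1+2c)$.

If $X$ has a log-concave density $\rho$ on $\mathbb R^N$, then $\mathrm{Var}\ln\rho(X)\le N$ \cite{FMW}. So $c=1$ is allowed for convex $V$. Convexity also makes $b^NZ_V(b)$ nondecreasing, whence $\av V_T\le NT$ and $\beta E\le3N/2$.

For $V=\sum|q_i|$, the variable $\beta V$ has the gamma law of shape $N$, and $\beta E=C=3N/2$. Thus $P=e^{-NI(1)+o(N)}$. The potential of $H^E$, taken with $k=1$, is also convex, and Theorem 2 gives the last claim.\epf

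Bounded specific heat is not necessary. Suppose that $N^{-1}\ln Z_V$ converges to a finite function $f$, that $E=N\epsilon$, and that the bulk temperatures converge to $T=1/\beta$. The exponent in \eqref{chernoff}, divided by $N$, tends to $f(\beta-\theta)-f(\beta)-\theta\epsilon$. This is negative for small $\theta$ if $-f'(\beta^-)<\epsilon$. By convexity of $f$ we have $\epsilon\ge T/2-f'(\beta^+)$. So the error is exponentially small whenever the latent heat per degree of freedom is less than $T/2$, and in particular \textit{at critical points}.

Taking roots gives a much larger exponent.

\stmt{Corollary 2}{Consider an open chain with any confining polynomial bond potential, convex or not, at fixed $\epsilon=E/n$. Then
\begin{equation}
T_n-T=e^{-E/T+o(n)} ,
\end{equation}
and no temperature satisfying (A) has a larger exponent for both $H$ and $H^E$. For the model \eqref{fpu}, at all $n\ge1$, $\mu\ge0$ and $E>0$,
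\begin{equation}
0\le\frac{T_n-T}{T}\le\frac{2\xi+1}{\sqrt{\pi\xi}}\,e^{-\xi},\qquad \xi=\frac ET\ge\frac{3n}4 .
\label{explicit}
\end{equation}}

\pf Now $k=N=n$, and neither $z$ nor $T$ depends on $n$. The upper bound follows from \eqref{chernoff} with $\theta$ arbitrarily close to $\beta$. The set $\{E\le v\le E+1\}$ has length at least of order $1/E$, so $P\ge e^{-\beta E-o(n)}$. Since $C=O(n)$, Theorem 2 gives the lower bound and the optimality.

For \eqref{fpu}, the density of states of a bond is $W'=2/|u'(r)|$ at $t=u(r)$. The product
\[
\sqrt t\,W'(t)=\frac{\sqrt{2+\mu r^2}}{1+\mu r^2}
\]
is nonincreasing in $t$. Hence $\beta u$ is stochastically smaller than a gamma variable of shape $1/2$. The upper bound in \eqref{two} is then at most $(2/\sqrt\pi)\int_\xi^\infty\sqrt y\,e^{-y}dy$, and one integration by parts gives \eqref{explicit}. Finally, $T=\av{ru'}_T\le4\av u_T$ gives $\epsilon\ge3T/4$.\epf

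The bound \eqref{explicit} is below $4.5\times10^{-4}$ for $n=12$ and below $8\times10^{-8}$ for $n=24$, two of the sizes used in Ref.~\cite{F2}. The errors of the surface entropy at these sizes are $4.3\%$ and $2.1\%$ in the harmonic limit.

The FPU ring with $n\ge3$ allows nearly the same accuracy, if one uses the form of $H$ on $M_E$. The configuration with $r_1=r$ and all other bonds equal to $-r/(n-1)$ has potential energy
\[
g(r)=u(r)+(n-1)\,u\Big(\frac r{n-1}\Big)\le\frac{n}{n-1}\,u(r) .
\]
It is therefore accessible when $u(r)<E-\epsilon$. In this range $u$ is recovered from the telescoping series $u(r)=\sum_{j\ge0}(1-n)^jg\big(r/(n-1)^j\big)$. So the equation $\epsilon=\tau/2+\av{u\,|\,u<E-\epsilon}_\tau$ defines a temperature that satisfies (A).

The proof of \eqref{explicit} bounds its relative deviation from the thermodynamic limit $T_\infty(\epsilon)$ by the same expression, now with $\xi=(E-\epsilon)/T_\infty\ge3(n-1)/4$. For $n=12$ this is below $10^{-3}$.

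The definition of $S_N$ does not require identical or independent units. The root $W$ may then fail to be monotone, and we take for $T_N$ the solution of \eqref{def} closest to $T_1$. Its accuracy is controlled by the complex zeros of the partition function.

\stmt{Theorem 3}{Consider systems with $N\to\infty$ and $E=N\epsilon$, for which $Z_V(b)\ne0$ when $\mathrm{Re}\,b>\beta_0\ge0$. Let $z=Z_V^{1/N}$. Assume that, for each $x>\beta_0$, both $1/z(x)$ and
\[
A(x)=\frac1{2\pi}\int_{-\infty}^\infty\frac{|z(x+iy)|}{|x+iy|}\,dy
\]
are bounded in $N$. Assume also that $\beta=1/T$ stays in a compact subset of $(\beta_0,\infty)$. Then, for every $x$ with $\beta_0<x<\inf\beta$,
\begin{equation}
T_N-T=O\big(Ne^{-(\beta-x)E}\big).
\end{equation}}

\pf The function $z$ is holomorphic for $\mathrm{Re}\,b>\beta_0$, and $|z(b)|\le z(\mathrm{Re}\,b)$. By the Paley--Wiener theorem, $z(b)/b$ is the Laplace transform of a real function $W$. The inversion integral converges absolutely, so $W$ is continuous and $|W(t)|\le A(x)e^{xt}$. For $\mathrm{Re}\,b>x$, Eqs.~\eqref{root} and \eqref{zE} give
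\[
|z(b)|\le\frac{A(x)|b|}{\mathrm{Re}\,b-x},\quad
|z-z_E|\le\frac{2A(x)|b|}{\mathrm{Re}\,b-x}\,e^{-(\mathrm{Re}\,b-x)E}.
\]

Let $\mathcal J=[\beta-\eta,\beta+\eta]$, with $\eta>0$ fixed and $\inf\beta-2\eta>x$. On $\mathcal J$ the function $z$ is bounded below, and $z$, $z'$, $z''$ are bounded by Cauchy's inequality. We apply the same inequality to $z-z_E$ on circles of radius $1/E$. This gives, on $\mathcal J$,
\[
(\ln z_E-\ln z)^{(j)}=O\big(N^je^{-(b-x)E}\big),\qquad j=1,2 .
\]

Since $\ln z$ is convex, the function $1/(2b)-(\ln z)'$ has slope at most $-1/(2b^2)$. It equals $\epsilon$ at $b=\beta$. For large $N$, the function $1/(2b)-(\ln z_E)'$ thus has a slope bounded above by a negative constant on $\mathcal J$. At $b=\beta$ it differs from $\epsilon$ by $O(Ne^{-(\beta-x)E})$. So \eqref{def} has exactly one solution in $\mathcal J$, and it lies within the stated distance of $\beta$.

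Finally, $(\ln Z_V)''=O(N)$ on $\mathcal J$. Then \eqref{chernoff}, with $k=1$ and a small fixed $\theta$, gives $T_1-T\to0$. The solution just found is therefore the one closest to $T_1$.\epf

\stmt{Corollary 3}{At every energy density, $|T_N-T|\le e^{-E/T+o(N)}$ in the following two cases.
(i) Open chains with arbitrary $C^2$ bond potentials $u_j$ that satisfy $u_j(0)=u_j'(0)=0$ and $u_j''\ge\kappa>0$, and are uniformly bounded on $[-1,1]$.
(ii) Lattices on any graph of degree at most $d$, with
\[
V=\sum_iu(q_i)+\frac J2\sum_{\av{ij}}(q_i-q_j)^2,\quad u(q)=\sum_{l=1}^ma_lq^{2l},
\]
where $a_l\ge0$, $a_1a_m>0$ and $0\le J\le J_0$. The constant $J_0>0$ depends only on $u$ and $d$.}

\pf We verify the hypotheses of Theorem 3 with $\beta_0=0$. Both potentials are convex, so $1/2\le\beta\epsilon\le3/2$.

(i) The density of states $w(t)$ of one bond is decreasing. It satisfies $w(t)\le\sqrt{2/(\kappa t)}$, because $u_j'^2\ge2\kappa u_j$. In terms of the positive measure $\Pi=-dw$, the partition function $z_0$ of the bond has the Bernstein representation \cite{SSV}
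\begin{equation}
b\,z_0(b)=\int_0^\infty(1-e^{-bt})\,\Pi(dt) .
\label{bern}
\end{equation}
The real part is positive for $\mathrm{Re}\,b>0$, so $z_0$ has no zeros there. Moreover,
\begin{equation}
|z_0(b)|\le\int_0^{2/|b|}w(t)\,dt\le\frac4{\sqrt{\kappa|b|}} .
\label{decay}
\end{equation}
Since $z$ is the geometric mean of the functions $z_0$, it obeys the same bound, and $A(x)$ is bounded. The bound on $[-1,1]$ controls $1/z(x)$.

(ii) Let $\lambda=\exp[-i\arg b/(2m)]$. For $\mathrm{Re}\,b\ge0$ and $1\le l\le m$ we have $\mathrm{Re}(b\lambda^{2l})\ge\delta|b|$, with $\delta=\sin(\pi/2m)$. For $\mathrm{Re}\,b>0$ we may therefore rotate all the integration variables, $q_i\to\lambda q_i$.

The rotated integral extends the one-site function $z_0$ continuously to $\mathrm{Re}\,b\ge0$, $b\neq0$. By \eqref{bern} it has no zeros there, because $\Pi$ has a density. Consider
\[
B=\sup_b\frac1{|z_0(b)|}\int(1+|b|q^2)^d\,e^{-\delta|b|u(q)}\,dq
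\]
over this set. By scaling, the integral and $|z_0|$ are both of order $|b|^{-1/2}$ as $b\to\infty$ and of order $|b|^{-1/(2m)}$ as $b\to0$, uniformly in $\arg b$. Hence $1\le B<\infty$.

We write each rotated coupling factor as $1+f_{ij}$. Its exponent has nonpositive real part, so
\[
|f_{ij}|\le J(1+|b|q_i^2)(1+|b|q_j^2).
\]
Expanding the product gives $Z_V=z_0^N\,\Xi$. Here $\Xi$ is the partition function of a gas of connected edge sets $X$ with no common vertices, whose weights have modulus at most $(JB^2)^{|X|}$.

The number of such sets that contain a given vertex grows at most exponentially in $|X|$, at a rate fixed by $d$. For small $J$, the sum over these sets of the modulus of the weight times $e^{2|X|}$ is therefore at most $1$. The Koteck\'y--Preiss theorem \cite{KP} then gives $\Xi\ne0$ and $|\ln\Xi|\le N$. So $|z/z_0|$ lies between $e^{-1}$ and $e$, and \eqref{decay}, with $\kappa=2a_1$, completes the proof.\epf

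Some limits of these results should be noted. The error is measured from the bulk temperature of the given Hamiltonian. For the open chain of identical bonds this is the thermodynamic limit, but in general it still contains physical boundary effects. The kinetic energy is assumed quadratic, so negative temperatures are not covered. The exponent $I(1)\approx0.09$ is modest, and for very small systems the gain comes from the roots. Finally, the theorems concern exact microcanonical averages. These involve rare values of the kinetic energy, and we have not estimated the length of the trajectory needed to sample them.

\end{document}
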